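\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Propagation of chaos without collision trees]{Strong chaos for hard spheres in the whole space, without collision trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of both parts of Denlinger's theorem on the
propagation of one-sided chaos in the Boltzmann-Grad limit.\\
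\emph{I. Strong chaos.} One weighted norm measures the distance between
all the marginals and the tensor powers of the Boltzmann solution. A
single use of Duhamel's formula gives a closed inequality for this norm,
and Gronwall's lemma shows that it tends to zero. No series expansion,
pseudo-trajectory or limiting hierarchy is needed.\\
\emph{II. Partial factorization.} The same inequality covers
configurations in which two particles have collided in the past. No
intermediate Boltzmann-Enskog hierarchy is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider $N$ spheres of diameter $\varepsilon$ which travel along straight
lines in $\R^d$ and collide elastically. Suppose that $N\to\infty$ with
$N\varepsilon^{d-1}$ fixed, which is the scaling identified by H.~Grad
\cite{Gr}. If the spheres are nearly independent at the initial time, one
expects the distribution of a single sphere to obey Boltzmann's equation.
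O.~E.~Lanford \cite{La} proved this for short times. He expanded each
marginal in a series indexed by collision trees and passed to the limit
term by term. I.~Gallagher, L.~Saint-Raymond and B.~Texier \cite{GST} made
the argument quantitative.

Lanford's conclusion is weaker than his hypothesis, so his theorem cannot be
restarted at a positive time. A statement which can be restarted is called
a \emph{strong} or \emph{one-sided} chaos result. It has to distinguish
particles which are about to collide from particles which have just
collided. Such statements go back to F.~King \cite{Ki} and to Appendix A of
\cite{BLLS}; see also \cite{BGSS,DeObs}. R.~Denlinger
\cite[Theorem 2.1]{De} proved a precise one. It gives uniform convergence,
down to the contact distance, on the configurations whose past is
collisionless and whose velocities are slightly separated. It also gives a
partial factorization when two of the particles have a collision in their
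past. Both conclusions hold for as long as uniform bounds are available.

Three related lines of work should be mentioned.
\begin{itemize}
\item \emph{Uniform bounds.} These are known for short times \cite{La} and,
near vacuum, for all times \cite{IP}. They can be proved without the series,
either by an abstract Cauchy-Kovalevskaya theorem, as S.~Ukai \cite{Uk}
observed, or by duality \cite{De}. In the theorem considered here they are a
hypothesis.
\item \emph{Correlations.} M.~Pulvirenti and S.~Simonella \cite{PS} estimated
the size of the correlations created by the dynamics. Denlinger
\cite{DeCorr} extended partial factorization to clusters of any fixed size,
on somewhat different sets.
\item \emph{Long times.} Y.~Deng, Z.~Hani and X.~Ma \cite{DHM} derived
Boltzmann's equation on the whole lifespan of a regular solution, without
assuming bounds on the marginals at positive times; see also \cite{BGSS26}.
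That much deeper result concerns $L^1$ convergence for particular grand
canonical data, and it does not contain the uniform statement considered
here.
\end{itemize}

\textbf{Our purpose is to prove Denlinger's theorem without expanding
the marginals.} The proofs of uniform one-sided convergence known to us all
compare iterated Duhamel series. In \cite{De} this requires
pseudo-trajectories for three hierarchies (BBGKY, Boltzmann, and an
unsymmetric Boltzmann-Enskog hierarchy), a local theory for each of them,
and a truncation of the series. The final summation of errors for partial
factorization is omitted there. We use none of these constructions. We
subtract the expected limit from the marginals and estimate the difference
directly, treating both parts of the theorem together. Apart from
elementary analysis, we only use the almost everywhere existence of the
hard sphere flow.

Several ingredients are borrowed. The stability of good configurations under
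the addition of one particle is a central step of \cite{GST}. Two devices in
our version of it come from Propositions 8.3 and A.3 of \cite{De}, which draw
in turn on \cite{PSS}. One is to discard the times at which particles are
close, using the separation of velocities. The other is to extend deflected
paths to full lines. We replace the remaining estimates of \cite{De},
involving cones, cylinders and a grazing cut-off, by the volume of a slab.
The last step of our proof balances a large Gronwall constant against an
exponentially small tail. This is the idea of V.~Yudovich's uniqueness
argument \cite{Yu}, which N.~Fournier and C.~Mouhot \cite{FM} used for the
homogeneous Boltzmann equation. Comparing marginals directly with tensor
powers is also familiar in mean field theory; see for instance \cite{Lac}.
What we have not found elsewhere is the observation that, on the good sets,
the hard sphere error satisfies a closed scalar inequality.

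\textbf{Organization of the paper.} Section \ref{sec:main} explains the
method and states the theorem. Section \ref{sec:notation} fixes notation,
and Section \ref{sec:bbgky} recalls the equations. The geometric estimate is
proved in Section \ref{sec:stability} and the theorem in Section
\ref{sec:proof}.

\section{Statement of main results}
\label{sec:main}

\subsection{Convergence via a single inequality.}
Measure the size of an $s$-particle configuration by $H=s+\sum_j|v_j|^2$.
Let $a(t)$ be the upper limit, as $N\to\infty$, of the largest weighted error
up to time $t$, taken over good configurations with any number of particles.
Where $H>L$, the uniform bounds show that the weighted error is at most
$2e^{-\beta L}$. Where $H\le L$, we integrate the equation for the error once
along the backward trajectory. The collision term has size of order $L$. It
evaluates the error at configurations with one more particle, and nearly all
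of these are good. Hence
\begin{equation}
\label{eq:key}
a(t)\le 2e^{-\beta L}+c_0L\int_0^ta(\tau)\,d\tau
\qquad\text{for every }L\ge1,
\end{equation}
with $\beta,c_0>0$ independent of $L$. This forces $a=0$.

\subsection{Strong convergence.}
Throughout, $d\ge2$ and $N\varepsilon^{d-1}=\ell^{-1}$ with $\ell>0$ fixed.
Let $\cD_s$ be the phase space of $s$ spheres, $\psi_s^t$ their flow and
$E_s$ their kinetic energy (see Section \ref{sec:notation}). Write
$\psi_s^{-\tau}Z=(x_j(\tau),v_j(\tau))_{j\le s}$. Following \cite{De}, we
define four subsets of $\overline{\cD_s}$.
\begin{itemize}
\item $Z\in\cK_s$ if $(x_j(\tau),v_j(\tau))=(x_j-\tau v_j,v_j)$ for all $j$
and all $\tau>0$.
\item $Z\in\cU_s^\eta$ if $|v_i-v_j|>\eta$ for all $i\ne j$.
\item $Z\in\cG_s$ if, for all $j\ge3$ and all $\tau>0$, we have
$(x_j(\tau),v_j(\tau))=(x_j-\tau v_j,v_j)$ and
$|x_i-x_j-\tau(v_i-v_j)|>\varepsilon$ for $i=1,2$.
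\item $Z\in\hat\cU_s^\eta$ if $Z\in\cU_s^\eta$ and, for all $i,j$ and all
$\tau,\tau'>0$, we have $|v_i(\tau)-v_j(\tau')|>\eta$ unless $i=j$ and
$v_i(\tau)=v_i(\tau')$.
\end{itemize}

\begin{definition}
Let $F_N=\{f_N^{(s)}\}_{1\le s\le N}$, where $f_N^{(s)}$ is a symmetric
function on $\overline{\cD_s}$. The sequence $\{F_N\}_N$ is
\emph{nonuniformly $f$-chaotic} if there is $\kappa\in(0,1)$ such that, with
$\eta=\varepsilon^\kappa$,
\begin{equation}
\label{eq:chaos0}
\lim_{N\to\infty}\big\|f_N^{(s)}-f^{\otimes s}
\big\|_{L^\infty(\cK_s\cap\,\cU_s^\eta\cap\{E_s\le R^2\})}=0
\end{equation}
for all $s\ge1$ and $R>0$. It is \emph{2-nonuniformly $f$-chaotic} if in
addition
\begin{equation}
\label{eq:chaos2}
\lim_{N\to\infty}\big\|f_N^{(s)}-f_N^{(2)}\otimes f^{\otimes(s-2)}
\big\|_{L^\infty(\cG_s\cap\,\hat\cU_s^\eta\cap\{E_s\le R^2\})}=0
\end{equation}
for all $s\ge3$ and $R>0$.
\end{definition}

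Boltzmann's equation is
\begin{equation}
\label{eq:boltz}
(\partial_t+v\cdot\nabla_x)f=\ell^{-1}Q(f,f),
\end{equation}
where, with $b=\omega\cdot(v-v_1)$ and $b_+=\max(b,0)$,
\[
Q(f,f)(x,v_1)=\int_{\Sph\times\R^d}b_+
\big[f(x,v_1+b\omega)f(x,v-b\omega)-f(x,v_1)f(x,v)\big]\,d\omega\,dv .
\]

\begin{theorem}[Denlinger {\cite[Theorem 2.1]{De}}]
\label{thm:main}
Let $f\ge0$ solve \eqref{eq:boltz} on $[0,T]$, with $\int f(t)\,dx\,dv=1$ and
$f(t)\in W^{1,\infty}(\R^{2d})$ for each $t$. Let $F_N(t)$ solve the hard
sphere BBGKY hierarchy. Assume that, for some $\beta_T,\tilde\beta_T>0$ and
$\tilde\mu_T\in\R$,
\begin{gather}
\label{eq:hyp1}
\sup_{0\le t\le T}\ \sup_{x,v}\ e^{\frac12\beta_T|v|^2}f(t,x,v)<\infty,\\
\label{eq:hyp2}
\sup_N\ \sup_{0\le t\le T}\ \sup_{1\le s\le N}\ \sup_{Z\in\cD_s}\
e^{\tilde\beta_TE_s(Z)+\tilde\mu_Ts}\,|f_N^{(s)}(t,Z)|<\infty .
\end{gather}
(i) If $\{F_N(0)\}_N$ is nonuniformly $f(0)$-chaotic, then $\{F_N(t)\}_N$ is
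nonuniformly $f(t)$-chaotic for every $t\in[0,T]$, with the same $\kappa$.\\
(ii) If $\{F_N(0)\}_N$ is 2-nonuniformly $f(0)$-chaotic, then $\{F_N(t)\}_N$
is 2-nonuniformly $f(t)$-chaotic for every $t\in[0,T]$, with the same
$\kappa$.
\end{theorem}

\begin{remark}
The functions $f_N^{(s)}$ need not be non-negative or consistent, and the
Lipschitz constant of $f(t)$ need not be bounded in $t$. The proof gives
convergence uniformly in $t$. It uses only two properties of
$\eta=\eta(\varepsilon)$, which we assume from now on:
\begin{equation}
\label{eq:eta}
\eta\to0\quad\text{and}\quad\varepsilon/\eta\to0\qquad\text{as }N\to\infty .
\end{equation}
As in the statement in \cite{De}, no rate of convergence is asserted.
\end{remark}

\section{Notation and weights}
\label{sec:notation}

A configuration of $s$ particles is $Z=(z_1,\dots,z_s)$, where
$z_j=(x_j,v_j)\in\R^{2d}$. We write $Z_m=(z_1,\dots,z_m)$ and
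\[
E_s(Z)=\tfrac12\sum_{j=1}^s|v_j|^2,\qquad
\cD_s=\{Z:\ |x_i-x_j|>\varepsilon\text{ for all }i\ne j\}.
\]
Particles move freely in $\cD_s$. When $x_j=x_i+\varepsilon\omega$ with
$\omega\in\Sph$, the velocities $v_i$ and $v_j$ exchange their components
along $\omega$. By Alexander's theorem \cite{Al}, for almost every $Z$ this
defines $\psi_s^tZ$ for all $t\in\R$, with finitely many collisions in bounded
time intervals, each of them binary and non-grazing. The flow preserves
Lebesgue measure. We drop its subscript when the number of particles is clear.

Let $A\ge1$ bound the suprema \eqref{eq:hyp1} and \eqref{eq:hyp2}, let
$\beta=\frac14\min(\beta_T,\tilde\beta_T)$, and put
\[
M(v)=Ae^{|\tilde\mu_T|+\beta}e^{-\beta|v|^2},\qquad
W(Z)=\prod_{j=1}^sM(v_j),\qquad H(Z)=\sum_{j=1}^s(1+|v_j|^2).
\]
The flow conserves $W$ and $H$, and the hypotheses give
\begin{equation}
\label{eq:apriori}
|f_N^{(s)}(t)|\le We^{-\beta H},\qquad
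0\le f(t)^{\otimes s}\le We^{-\beta H}.
\end{equation}
On $\{H\le L\}$ we have $s\le L$ and $E_s\le L/2$, and $W$ lies between two
positive constants depending on $L$.

For $1\le i\le s$ and $(\omega,v)\in\Sph\times\R^d$, set
$b=\omega\cdot(v-v_i)$. Let $J_iZ=J_i^{\omega,v}Z$ be the configuration of
$s+1$ particles obtained from $Z$ by
\[
\text{replacing $z_i$ by }(x_i,\,v_i+b_+\omega)
\quad\text{and appending}\quad
z_{s+1}=(x_i+\varepsilon\omega,\,v-b_+\omega).
\]
In $J_iZ$, the velocity $q=v-v_i-2b_+\omega$ of particle $s+1$ relative to
particle $i$ satisfies $|q|=|v-v_i|$ and $\omega\cdot q=-|b|$. These two
particles therefore separate in the past:
\begin{equation}
\label{eq:recede}
|\varepsilon\omega-\theta q|^2\ge\varepsilon^2+\theta^2|v-v_i|^2
\qquad(\theta\ge0).
\end{equation}
Let $d\nu=(1+|v|)M(v)\,d\omega\,dv$, and let $|\nu|<\infty$ be its total mass.
Conservation of energy and the bound $|b|\le(1+|v_i|^2)(1+|v|)$ give
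\begin{equation}
\label{eq:weight}
|b|\,W(J_iZ)\,d\omega\,dv=|b|\,W(Z)M(v)\,d\omega\,dv
\le(1+|v_i|^2)\,W(Z)\,d\nu .
\end{equation}

\section{The BBGKY hierarchy and the Boltzmann equation}
\label{sec:bbgky}

For a function $\varphi$ on $\R^{2d(s+1)}$ and $1\le i\le s$, define
\[
C_i\varphi(Z)=\int_{\Sph\times\R^d}b\,\varphi(J_iZ)\,d\omega\,dv .
\]
The regions $b>0$ and $b<0$ give the usual gain and loss terms. Extend
$f_N^{(s)}$ by zero outside $\overline{\cD_s}$, and let $D$ denote the time
derivative along the flow. Since $(N-s)\varepsilon^{d-1}=\ell^{-1}(1-s/N)$,
the BBGKY hierarchy reads
\begin{equation}
\label{eq:bbgky}
\ell\,Df_N^{(s)}=\Big(1-\frac sN\Big)\sum_{i=1}^sC_if_N^{(s+1)},
\qquad1\le s\le N,
\end{equation}
with right side zero for $s=N$. Solutions are understood in the usual mild
sense. That is, for almost every $Z\in\cD_s$ the function
$t\mapsto f_N^{(s)}(t,\psi^tZ)$ is absolutely continuous on $[0,T]$, and its
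derivative is given by \eqref{eq:bbgky}. We call such trajectories
\emph{regular}. Values on $\partial\cD_s$ are limits along regular
trajectories.

\begin{remark}
This is the Duhamel form from which the convergence proof in
\cite[Section 7]{De} starts; see also \cite{CIP,Si}. The weak solutions of
\cite[Section 4]{De} are of this kind. Indeed, their transport derivative is
integrable on bounded sets, so they are absolutely continuous on almost every
free segment, and the specular boundary condition joins consecutive segments.
\end{remark}

The operator $C_i$ uses values on a hypersurface, whereas our error bounds
hold only almost everywhere. The following standard change of variables
(compare \cite[Chapter 5]{GST}) connects the two.

\begin{lemma}
\label{lem:null}
Let $\mathcal N\subset\R\times\R^{2d(s+1)}$ be a null set. Let $X$ and $V$
denote the positions and velocities of $J_iZ$. For almost every
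$(t,Z,\omega,v)$, the path
\begin{equation}
\label{eq:path}
\theta\longmapsto(t-\theta,\,X-\theta V,\,V)
\end{equation}
lies outside $\mathcal N$ for almost every $\theta$.
\end{lemma}

\begin{proof}
On each of the sets $\{b>0\}$ and $\{b<0\}$, consider the smooth map
$(\theta,t,Z,\omega,v)\mapsto(t-\theta,X-\theta V,V)$. For fixed $\omega$ it
acts orthogonally on velocities. The position of particle $s+1$ relative to
particle $i$ is $\varepsilon\omega-\theta q$. Hence the Jacobian has modulus
$\varepsilon^{d-1}|\omega\cdot q|=\varepsilon^{d-1}|b|>0$. The preimage of
$\mathcal N$ is therefore null, and Fubini's theorem applies.
\end{proof}

Apply the lemma to the points of $[0,T]\times\cD_{s+1}$ which lie on no
regular trajectory. By \eqref{eq:recede}, for almost every $(t,Z,\omega,v)$
either $J_iZ\notin\overline{\cD_{s+1}}$ or $(t,J_iZ)$ lies on a regular
trajectory. So $f_N^{(s+1)}(t,J_iZ)$ is defined and obeys \eqref{eq:apriori}.
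Then \eqref{eq:weight} gives, almost everywhere,
\begin{equation}
\label{eq:Cbound}
\sum_{i=1}^s|C_if_N^{(s+1)}|\le|\nu|\,HW .
\end{equation}

We also use Boltzmann's equation in integrated form:
\[
f(t,x+tv,v)=f(0,x,v)+\ell^{-1}\int_0^tQ(f,f)(\tau,x+\tau v,v)\,d\tau .
\]
Both sides are continuous in $(x,v)$, by \eqref{eq:hyp1} and dominated
convergence, so this identity holds on every free path.

\begin{lemma}
\label{lem:shift}
There are functions $\gamma_N\ge0$ with $\int_0^T\gamma_N(t)\,dt\to0$ such
that
\[
\big|C_1(f\otimes f)-Q(f,f)\big|(t,x_1,v_1)\le(1+|v_1|^2)\,\gamma_N(t).
\]
\end{lemma}

\begin{proof}
Put $v_1'=v_1+b_+\omega$ and $v'=v-b_+\omega$. After changing $\omega$ to
$-\omega$ in the loss term of $Q$, the difference equals
\[
\int b\,f(t,x_1,v_1')
\big[f(t,x_1+\varepsilon\omega,v')-f(t,x_1,v')\big]\,d\omega\,dv .
\]
Let $\Lambda(t)<\infty$ be the Lipschitz constant of $f(t)$. It is measurable
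in $t$, being a countable supremum of difference quotients. Since
$0\le f\le M\le M(0)$ and $M(v_1')M(v')=M(v_1)M(v)$, we may take
\[
\gamma_N(t)=M(0)\int(1+|v|)\min\{\varepsilon\Lambda(t),M(v)\}\,d\omega\,dv .
\]
Its time integral tends to zero by dominated convergence.
\end{proof}

\section{Stability of good configurations}
\label{sec:stability}

Fix $m\in\{0,2\}$. The first $m$ particles are allowed to collide with each
other. The case $m=0$ corresponds to \eqref{eq:chaos0}, and $m=2$ to
\eqref{eq:chaos2}.

A \emph{ray} with base point $y$ and velocity $u$ is a path
$\tau\mapsto y-\tau u$ defined on a half-line of times. Let
$Z\in\overline{\cD_s}$ with $s\ge\max(m,1)$. Each particle $j$ has a
\emph{direct} ray $x_j-\tau v_j$, $\tau>0$. If $m=2$ and
\[
\sigma=\inf\{\tau>0:\ |x_1-x_2-\tau(v_1-v_2)|\le\varepsilon\}<\infty,
\]
then particles $1$ and $2$ also have \emph{deflected} rays. These are their
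paths for $\tau>\sigma$ under the backward two-body flow, which has no second
collision. The rays of particles $1,\dots,m$, direct or deflected, are called
\emph{tagged}. Thus $Z$ has at most $s+2$ rays. When $m=0$, all of them are
direct and none is tagged.

\begin{definition}
The set $\Gamma_s$ of \emph{good} configurations consists of the
$Z\in\overline{\cD_s}$ such that:
\begin{itemize}
\item[(G1)] the velocities of any two rays of $Z$ differ by more than $\eta$;
\item[(G2)] any two rays of $Z$ which are not both tagged are more than
$\varepsilon$ apart whenever both are defined.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:good}
(i) Let $Z\in\Gamma_s$. Under the backward flow, the first $m$ particles
follow the $m$-body flow and the others move freely. Moreover
$\psi^{-\tau}Z\in\Gamma_s$ for all $\tau>0$, and $Z_2\in\Gamma_2$ if $m=2$.\\
(ii) Up to a null set, $\Gamma_s=\cK_s\cap\cU_s^\eta$ if $m=0$, and
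$\Gamma_s=\cG_s\cap\hat\cU_s^\eta$ if $m=2$.
\end{lemma}

\begin{proof}
(i) By (G2), no particle $j>m$ touches another particle during the motion
described, so this motion is the hard sphere flow. The rays of $\psi^{-\tau}Z$
are restrictions of rays of $Z$, shifted in time, and the rays of $Z_2$ are
rays of $Z$. Conditions (G1) and (G2) are inherited in both cases.

(ii) For almost every $Z$, each contact changes the velocities of both
partners, so a particle moves freely exactly when it touches no other. For
such $Z$, condition (G2) is the definition of $\cK_s$ if $m=0$ and of $\cG_s$
if $m=2$. When it holds, the velocities occurring along the backward flow are
exactly those of the rays. Then (G1) is the definition of $\cU_s^\eta$,
respectively $\hat\cU_s^\eta$.
\end{proof}

For a configuration $Z$ of $s$ particles, define
\[
p(Z)=\sum_{i=1}^s\nu\big\{(\omega,v):\ J_i^{\omega,v}Z\notin\Gamma_{s+1}\big\}.
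\]

\begin{proposition}
\label{prop:stability}
Fix $L\ge1$. As $N\to\infty$,
\[
\int_0^Tp(\psi^{-\tau}Z)\,d\tau\longrightarrow0,
\]
uniformly over all $s$ and all $Z\in\Gamma_s$ with $H(Z)\le L$.
\end{proposition}

\begin{proof}
The measure $\nu$ is finite and has a bounded density, and $s\le L$. It is
therefore enough to fix $i$ and $R\ge\sqrt L$, and to show that the set of
$(\tau,\omega,v)$ with $0\le\tau\le T$, $|v|\le R$ and
$J_i\psi^{-\tau}Z\notin\Gamma_{s+1}$ has Lebesgue measure $o(1)$, uniformly in
$Z$. Put
\[
\rho=\sqrt{\varepsilon\eta},\qquad\delta=\eta+6R\varepsilon/\rho .
\]
By \eqref{eq:eta}, $\rho/\eta\to0$ and $\delta\to0$.

\emph{Discarded times.} Extend the rays of $Z$ to all real times. By (G1), two
of them are within distance $\rho$ for a set of times of length at most
$2\rho/\eta$. Discard these times; their total length is at most
$(L+2)^2\rho/\eta=o(1)$. Fix a remaining time $\tau>0$ and let
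$Y=\psi^{-\tau}Z$. Then $Y$ is good, and the base points of its rays are more
than $\rho$ apart. From here on, $(x_i,v_i)$ denotes particle $i$ of $Y$.

\emph{Discarded collision parameters.} Consider a ray of $Y$ other than the
direct ray of particle $i$, with base point $y$ and velocity $u$. Choose a
unit vector $e$ orthogonal to $x_i-y$. Discard $(\omega,v)$ if
\begin{equation}
\label{eq:slab}
|e\cdot(w-u)|\le\delta\quad\text{for some }
w\in\{v,\ v-b\omega,\ v_i+b\omega\}.
\end{equation}
For fixed $\omega$, the three functions $v\mapsto e\cdot w$ are affine. Their
gradients have lengths
\[
\lambda(\omega)=1,\qquad\sqrt{1-(e\cdot\omega)^2},\qquad|e\cdot\omega|,
\]
respectively. So each condition in \eqref{eq:slab} confines $v$ to a slab of
width $2\delta/\lambda(\omega)$, and removes a set of measure at most
\[
c_R\int_{\Sph}\min\{1,\delta/\lambda(\omega)\}\,d\omega .
\]
This integral is independent of $e$ by rotation invariance. It tends to zero
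because $\lambda>0$ almost everywhere. We do this for each of the at most
$L+1$ rays in question, and we also discard the ball $|v-v_i|\le\eta$. The
discarded set of $(\omega,v)$ has measure $o(1)$, uniformly in $Y$.

\emph{The remaining configurations are good.} Let $(\omega,v)$ be a remaining
parameter, and let $y,u,e,w$ be as above. By conservation of energy,
$|w-u|\le3R$. The component of $w-u$ orthogonal to $x_i-y$ has length at least
$|e\cdot(w-u)|>\delta$. The sine of the angle between $w-u$ and $x_i-y$ thus
exceeds $\delta/(3R)$, and we obtain
\begin{equation}
\label{eq:miss}
|w-u|>\eta,\qquad
|x_i-y-\theta(w-u)|>\frac{\rho\delta}{3R}>2\varepsilon
\quad\text{for all }\theta\in\R .
\end{equation}

Call the direct ray of particle $s+1$ in $J_iY$ \emph{new}. If $b>0$, call the
direct ray of particle $i$ new as well. A new ray has its base point within
$\varepsilon$ of $x_i$, and its velocity is one of the vectors $w$. By
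\eqref{eq:miss}, it stays more than $\varepsilon$ away from each ray $(y,u)$
above, including at time $0$, and their velocities differ by more than $\eta$.
In particular $J_iY\in\overline{\cD_{s+1}}$.

Every ray of $J_iY$ which is not new is a ray of $Y$. This is clear unless
$i\le m$ and $b>0$. In that case the new ray of particle $i$ misses the direct
ray of the other tagged particle, so $J_iY$ has no deflected rays.

It remains to check (G1) and (G2) for each pair of rays of $J_iY$. If neither
ray is new, they hold because $Y$ is good. For the direct rays of particles
$i$ and $s+1$, they follow from $|q|=|v-v_i|>\eta$ and \eqref{eq:recede}. Any
other pair consists of a new ray and a ray $(y,u)$, and was treated above.
Hence $J_iY\in\Gamma_{s+1}$.
\end{proof}

\section{Convergence proof}
\label{sec:proof}

We keep $m\in\{0,2\}$ fixed. With the convention $f_N^{(0)}=1$, define for
$m<s\le N$
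\[
g^{(s)}=f_N^{(m)}\otimes f^{\otimes(s-m)},\qquad h^{(s)}=f_N^{(s)}-g^{(s)} .
\]
These functions are defined on all of $[0,T]\times\R^{2ds}$. By
\eqref{eq:apriori},
\begin{equation}
\label{eq:tail}
|h^{(s)}|\le2We^{-\beta H}.
\end{equation}
The quantity to be estimated is
\[
a_N(t)=\sup_{0\le\tau\le t}\ \max_{m<s\le N}\
\big\|h^{(s)}(\tau)/W\big\|_{L^\infty(\Gamma_s)} .
\]
It is non-decreasing in $t$, hence measurable, and $0\le a_N\le2$.

\begin{theorem}
\label{thm:conv}
Let $f$ and $F_N$ be as in Theorem \ref{thm:main}, and let $\eta$ satisfy
\eqref{eq:eta}. Suppose that $h^{(s)}(0)\to0$ in
$L^\infty(\Gamma_s\cap\{E_s\le R^2\})$ for all $s>m$ and $R>0$. Then
$a_N(T)\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: the collision term.} We claim that, for $\max(m,1)\le s<N$ and
almost every $(t,Z)\in[0,T]\times\cD_s$,
\begin{equation}
\label{eq:Ch}
\sum_{i=1}^s|C_ih^{(s+1)}(t,Z)|\le H(Z)\,W(Z)\,\big(|\nu|\,a_N(t)+2p(Z)\big).
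\end{equation}
By Fubini's theorem, the inequality $|h^{(s+1)}(t,\cdot)|\le a_N(t)W$ holds
outside a null subset of $[0,T]\times\Gamma_{s+1}$. Suppose that $J_iZ$ is
good. By Lemma \ref{lem:good}(i), the path \eqref{eq:path} stays good for
small $\theta>0$. By Lemma \ref{lem:null}, after excluding a null set of
$(t,Z,\omega,v)$, we have along this path
\[
|h^{(s+1)}|\le a_N(t-\theta)\,W\le a_N(t)\,W
\qquad\text{for almost every small }\theta>0 .
\]
The same lemma lets us assume that the path starts along a regular trajectory
for $f_N^{(s+1)}$ and, if $m=2$, that its first two particles start along a
regular trajectory for $f_N^{(2)}$. Since $f$ is continuous along every free
path, $h^{(s+1)}$ is then continuous along the path as $\theta\downarrow0$.
Therefore
\[
|h^{(s+1)}(t,J_iZ)|\le a_N(t)\,W(J_iZ).
\]
If $J_iZ$ is not good, \eqref{eq:tail} gives the same bound with $2$ in place
of $a_N(t)$. Integrating with \eqref{eq:weight} and summing over $i$ proves
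\eqref{eq:Ch}.

\emph{Step 2: the equation for the error.} Fix $L\ge1$ and let $N>L$. Let
$s>m$, and consider the backward trajectory of a configuration in $\Gamma_s$
with $H\le L$; in particular $s\le L$. Write
\[
\Pi=\prod_{m<j\le s}f(z_j),\qquad
\Pi_i=\prod_{m<j\le s,\ j\ne i}f(z_j).
\]
By Lemma \ref{lem:good}(i), each factor of $g^{(s)}$ is evaluated along its
own flow. The product rule, \eqref{eq:bbgky} and \eqref{eq:boltz} give
\[
\ell\,Dg^{(s)}=\Big(1-\frac mN\Big)\Pi\sum_{i\le m}C_if_N^{(m+1)}(Z_m)
+f_N^{(m)}(Z_m)\sum_{m<i\le s}\Pi_i\,Q(f,f)(z_i).
\]
On the other hand, the definition of $C_i$ gives
\[
\sum_{i\le s}C_ig^{(s+1)}=\Pi\sum_{i\le m}C_ig^{(m+1)}(Z_m)
+f_N^{(m)}(Z_m)\sum_{m<i\le s}\Pi_i\,C_1(f\otimes f)(z_i).
\]
Sums over $i\le m$ are empty when $m=0$. Combining these two identities with
\eqref{eq:bbgky}, we find
\begin{equation}
\label{eq:error}
\ell\,Dh^{(s)}=\sum_{i\le s}C_ih^{(s+1)}
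-\Pi\sum_{i\le m}C_ih^{(m+1)}(Z_m)+r,
\end{equation}
where
\begin{align*}
r={}&-\frac sN\sum_{i\le s}C_if_N^{(s+1)}
+\frac mN\,\Pi\sum_{i\le m}C_if_N^{(m+1)}(Z_m)\\
&+f_N^{(m)}(Z_m)\sum_{m<i\le s}\Pi_i\,
\big[C_1(f\otimes f)-Q(f,f)\big](z_i).
\end{align*}
By \eqref{eq:Cbound} and Lemma \ref{lem:shift}, there is $c_L$ independent of
$N$ such that
\begin{equation}
\label{eq:r}
|r|\le c_L\big(N^{-1}+\gamma_N(t)\big).
\end{equation}

\emph{Step 3: integration along the trajectory.} Fix $t\in[0,T]$. The flow
preserves measure, so for almost every $Z\in\Gamma_s\cap\{H\le L\}$ the
preceding statements hold at $(\tau,\psi^{\tau-t}Z)$ for almost every
$\tau\in[0,t]$. Integrate \eqref{eq:error} along this trajectory and divide by
$\ell W(Z)$. Recall that $W$ is conserved and is bounded below on
$\{H\le L\}$. In what follows, $o(1)$ tends to zero as $N\to\infty$ with $L$
fixed, uniformly in $s$, $t$ and $Z$.

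The initial value contributes $o(1)$ by hypothesis, because $\psi^{-t}Z$ is
good, $s\le L$ and $E_s\le L/2$. The remainder contributes $o(1)$ by
\eqref{eq:r}. We bound both collision sums by \eqref{eq:Ch}, using
$\Pi\,W(Z_m)\le W(Z)$ for the second one. The resulting terms in $p$
contribute $o(1)$ by Proposition \ref{prop:stability}, applied to $Z$ and, if
$m=2$, to $Z_2$. With $c_0=2|\nu|/\ell$, we conclude that
\[
\frac{|h^{(s)}(t,Z)|}{W(Z)}\le c_0L\int_0^ta_N(\tau)\,d\tau+o(1).
\]
On $\{H>L\}$ the left side is at most $2e^{-\beta L}$, by \eqref{eq:tail}.
Both bounds are non-decreasing in $t$, so
\[
a_N(t)\le2e^{-\beta L}+c_0L\int_0^ta_N(\tau)\,d\tau+o(1).
\]

\emph{Step 4: Gronwall's lemma.} Let $a=\limsup_{N\to\infty}a_N$. Fatou's
lemma, applied to $2-a_N$, gives \eqref{eq:key} for every $L\ge1$. Let $t_0$
be the largest time in $[0,T]$ with $\int_0^{t_0}a=0$. Gronwall's lemma on
$[t_0,T]$ yields
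\[
a(t)\le2\exp\big(-L[\beta-c_0(t-t_0)]\big),\qquad t_0\le t\le T .
\]
Letting $L\to\infty$, we get $a(t)=0$ for every $t\in[t_0,T]$ with
$t-t_0<\beta/c_0$. By the maximality of $t_0$, this implies $t_0=T$ and
$a(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The choice $\eta=\varepsilon^\kappa$ satisfies \eqref{eq:eta}. By Lemma
\ref{lem:good}(ii), the hypothesis of Theorem \ref{thm:conv} is
\eqref{eq:chaos0} at time $0$ when $m=0$, and \eqref{eq:chaos2} at time $0$
when $m=2$. For each fixed $s>m$, its conclusion gives
\[
\sup_{0\le t\le T}\|h^{(s)}(t)\|_{L^\infty(\Gamma_s)}
\le M(0)^s\,a_N(T)\longrightarrow0 .
\]
Thus each of \eqref{eq:chaos0} and \eqref{eq:chaos2} holds at every
$t\in[0,T]$ if it holds at $t=0$, with the same $\kappa$. The case $m=0$ is
part \emph{(i)}, and the two cases together are part \emph{(ii)}.
\end{proof}

\end{document}
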